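\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\DeclareMathOperator{\Var}{Var}

\title{An Elementary Proof of Exponentially Slow Mixing in the SK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sellke showed that Glauber dynamics for the Sherrington--Kirkpatrick model needs exponential time to mix at low temperature.
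His argument takes as input the existence of gapped states, whose known proofs are long and rely on numerical verification.
We prove the slow mixing theorem from scratch.
Counting only gapped states below a well chosen energy makes the second moment elementary: it reduces to a tangent bound for a bivariate Gaussian orthant probability and a cubic bound for the arcsine.
\end{abstract}

\maketitle

\section{Model and the role of gapped states}

Let $G$ be an $N\times N$ matrix with independent standard Gaussian entries.
The Sherrington--Kirkpatrick (SK) model \cite{SK75} at inverse temperature $\beta>0$ is the probability measure on $\Sigma_N=\{\pm1\}^N$ given by
\[
\mu_\beta(\sigma)\propto e^{\beta H_N(\sigma)},
\qquad
H_N(\sigma)=\la\sigma,G\sigma\ra/\sqrt N .
\]
A step of Glauber dynamics picks a uniformly random spin and resamples it from its conditional law under $\mu_\beta$.
We write $\tmix(\beta)$ for the number of steps needed to come within total variation distance $1/4$ of $\mu_\beta$ from every initial state.

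For small $\beta$ the mixing time is polynomial in $N$ (see \cite{EKZ22,Wan26,BLO26}).
At low temperature, the physics literature suggested time scales of order $\exp(N^{1/3})$ (see e.g.\ \cite{RM89}).
Sellke \cite{Sel25} proved that the worst initial state takes much longer, and Kouraich and Warzel \cite{KW26} later gave an analogue for $p$-spin models with $p$ large.
The purpose of this note is to give a self-contained proof of Sellke's theorem.

\begin{theorem}
\label{thm:main}
There are absolute constants $\beta_*,c>0$ such that for all large $N$,
\[
\bbP\big[\tmix(\beta)\ge e^{c\beta N}\text{ for every }\beta>\beta_*\big]\ge 1-2e^{-c^2N/8}.
\]
In particular, $\lim_{N\to\infty}\bbP[\tmix(\beta)\ge e^{c\beta N}]=1$ for each $\beta>\beta_*$.
\end{theorem}

The bottleneck in \cite{Sel25} is a small Hamming ball around a \emph{gapped state}, a configuration at which (nearly) every spin flip lowers $H_N$ by at least a constant.
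We use the same bottleneck.
The difficulty lies in showing that gapped states exist, and for this \cite{Sel25} cites Dandi, Gamarnik and Zdeborov\'a \cite{DGZ23}.
They carry out a second moment computation on sparse random graphs, under assumptions on a variational problem that are checked numerically, and then pass to the SK model by universality.
The parallel result of Minzer, Sah and Sawhney \cite{MSS23} for $\pm1$ couplings uses degree sequence enumeration and a computer-assisted optimization.
Both papers locate the largest possible gap.

For Theorem~\ref{thm:main} any positive gap will do, and our contribution is a short direct second moment bound in this case (Lemma~\ref{lem:pair}).
We cap the energy at the level where the local fields of a gapped state look like shifted half-normal variables.
With this choice it suffices to linearize the logarithms of the relevant orthant probabilities at the origin, where they are known in closed form.
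No variational problem has to be solved.
We then apply concentration to the height of the energy barrier itself, so the approximately gapped states and operator norm bounds of \cite{Sel25} are not needed either.

Several ingredients come from earlier work.
The expected number of local optima was computed in \cite{TE80,BM80}, and our first moment bound adapts the rigorous treatment in \cite{ADLO19}.
Writing local fields as independent Gaussians plus a few shared ones is a device from \cite{RS00}, developed for first moments in spin glasses by McKenna and Wu \cite{MW26}.
Second moments at a prescribed energy appear in \cite{GL18,DGZ23}, and log-concavity is used in \cite{GL18,MSS23} to simplify the resulting optimization.
Boosting a weak second moment bound by concentration goes back to Frieze \cite{Fri90} and is also done in \cite{DGZ23}.

Besides the central limit theorem, we use three textbook results.
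\begin{enumerate}
\item[(i)] Marginals of a log-concave function on $\bbR^n$ are log-concave \cite{Pre73}.
\item[(ii)] If $f$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\bbP[|f-\bbE f|\ge u]\le 2e^{-u^2/(2L^2)}$ for all $u>0$ \cite[Theorem 5.6]{BLM13}.
\item[(iii)] If $P$ is a finite irreducible aperiodic Markov chain with stationary law $\mu$, and $0<\mu(B)\le1/2$, then $4\tmix\ge\mu(B)/\sum_{x\in B,\,y\notin B}\mu(x)P(x,y)$ \cite[Theorem 7.4]{LP17}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

Throughout, $N$ is large and implied constants are absolute.
For $v\in\bbR^N$ we write $\bar v=\frac1N\sum_iv_i$. Inequalities between vectors are coordinatewise, and $\one$ is the all-ones vector.

Let $J=(G+G^\top)/\sqrt{2N}$, so that $H_N(\sigma)=\la\sigma,J\sigma\ra/\sqrt2$, and define the signed local fields
\[
h_i(\sigma)=\sigma_i\,(J\sigma)_i .
\]
Since $\bbE[J_{ij}J_{kl}]=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N$, for any $\sigma,\tau\in\Sigma_N$ we have
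\begin{equation}
\label{eq:cov}
\bbE[h_i(\sigma)h_j(\tau)]=qs_i\delta_{ij}+\frac{s_is_j}{N},
\qquad\text{where } s_i=\sigma_i\tau_i,\quad q=\bar s .
\end{equation}
In particular $h(\sigma)\sim\cN(0,I+\one\one^\top/N)$.
Let $m=\sqrt{2/\pi}$ be the mean of a half-normal variable, and set
\[
\gamma=\frac m5,
\qquad
\kappa=\frac{m^2}2-\frac{(m+\gamma)^2}4=\frac{7m^2}{50}>0 .
\]

\begin{definition}
A configuration $\sigma\in\Sigma_N$ is \textbf{gapped} if $h(\sigma)\ge\gamma\one$.
We denote by $A_\sigma$ the event that $\sigma$ is gapped and also satisfies the energy cap $\bar h(\sigma)\le m+\gamma$.
\end{definition}

\begin{proposition}
\label{prop:gapped}
A gapped configuration exists with probability at least $e^{-O(\sqrt N)}$.
\end{proposition}

We prove this by bounding the first two moments of $\sum_\sigma 1_{A_\sigma}$.

\begin{lemma}
\label{lem:single}
For every $\sigma\in\Sigma_N$, we have $\bbP[A_\sigma]\ge2^{-N}e^{\kappa N-O(\sqrt N)}$.
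\end{lemma}

\begin{proof}
Compare $h(\sigma)-\gamma\one$ with $z\sim\cN(0,I)$.
For both vectors, the projection onto $\one^\perp$ is standard Gaussian and independent of the coordinate average.
The averages have laws $\cN(-\gamma,2/N)$ and $\cN(0,1/N)$ respectively.
Taking the ratio of these two densities gives
\[
\bbP[A_\sigma]
=\frac1{\sqrt2}\,
\bbE\Big[e^{N(\bar z^2/2-(\bar z+\gamma)^2/4)}\,1\{z\ge0,\ \bar z\le m\}\Big].
\]
The event $z\ge0$ has probability $2^{-N}$.
Given this event the $z_i$ are independent half-normals, so by the central limit theorem $\bar z\in[m-N^{-1/2},m]$ with conditional probability bounded away from zero.
For such $\bar z$ the exponent is $\kappa N-O(\sqrt N)$.
\end{proof}

For pairs we need a bound on orthant probabilities.
Let $Z,Z'$ be jointly Gaussian standard normals with correlation $r\in(-1,1)$, and put $t(r)=\frac2\pi\arcsin r$.
Then for all $x,y\in\bbR$,
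\begin{equation}
\label{eq:tangent}
\bbP[Z+x\ge0,\ Z'+y\ge0]\le\frac{1+t(r)}4\,\exp\Big(\frac{m(x+y)}{1+t(r)}\Big).
\end{equation}
Indeed, at $x=y=0$ the left side is the standard Gaussian measure of a planar wedge of angle $\frac\pi2+\arcsin r$, which is $(1+t(r))/4$ (Sheppard's formula).
Both partial derivatives there equal $\frac1{\sqrt{2\pi}}\bbP[Z'\ge0\mid Z=0]=m/4$.
By (i) the logarithm of the left side is concave in $(x,y)$, and \eqref{eq:tangent} says that it lies below its tangent plane at the origin.

\begin{lemma}
\label{lem:pair}
Let $\tau\ne\pm\sigma$, let $s$ and $q$ be as in \eqref{eq:cov}, and let $t=t(q)$. Then
\[
\bbP[A_\sigma\cap A_\tau]\le2e^{2\kappa N+2\sqrt N}\prod_{i=1}^N\frac{1+ts_i}4 .
\]
\end{lemma}

\begin{proof}
Neither side changes when $\tau$ is replaced by $-\tau$, so assume $0\le q<1$.
Summing the slopes in \eqref{eq:tangent} over the sites will produce the two quantities
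\[
a=\frac1N\sum_i\frac m{1+ts_i}=m\,\frac{1-qt}{1-t^2},
\qquad
b=\frac1N\sum_i\frac{ms_i}{1+ts_i}=m\,\frac{q-t}{1-t^2}.
\]
The Taylor coefficients of the odd function $t(\cdot)$ are nonnegative and sum to $1$, and the linear one is $2/\pi<2/3$.
Hence $0\le t\le q(2+q^2)/3\le q$.
Since $(2+q^2)(4-q^2)\le9$, also $t(4-q^2)\le3q$.
It follows that
\begin{equation}
\label{eq:ab}
m/2\le a\le m,
\qquad
b\le aq\le4b .
\end{equation}
The first pair of bounds holds because $1-t\le1-qt\le1-t^2$.
The second holds because $aq-b$ and $4b-aq$ are positive multiples of $t(1-q^2)$ and $3q-t(4-q^2)$ respectively.
Set $\ell=a-\gamma>0$.

\smallskip
\emph{Step 1: Remove the energy cap by tilting.}
Write $h=h(\sigma)$, $h'=h(\tau)$ and $Y=\frac12\sum_i(h_i+h_i')$.
On $A_\sigma\cap A_\tau$ we have $e^{\ell(N(m+\gamma)-Y)}\ge1$.
By \eqref{eq:cov}, both $h_i$ and $h_i'$ have covariance $1+qs_i$ with $Y$, and $\Var Y=N(1+q^2)$.
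Thus the weight $e^{-\ell Y}$ has expectation $e^{N\ell^2(1+q^2)/2}$, and tilting by it translates $h_i$ and $h_i'$ by $-\ell(1+qs_i)$.
As $\gamma+\ell=a$, we get
\begin{equation}
\label{eq:tilt}
\bbP[A_\sigma\cap A_\tau]
\le e^{N(\ell(m+\gamma)+\ell^2(1+q^2)/2)}\;\bbP[h\ge\theta,\ h'\ge\theta],
\qquad\text{where }\theta_i=a+\ell qs_i .
\end{equation}

\smallskip
\emph{Step 2: Decouple the sites.}
Let $\zeta,\xi_1,\dots,\xi_4$ be $\cN(0,1/N)$ variables, and for each $i$ let $(Z_i,Z_i')$ be a standard Gaussian pair with correlation $qs_i$.
Take these five variables, these $N$ pairs and $G$ to be mutually independent.
Then
\[
\big(h+\zeta s,\ h'-\zeta s\big)
\overset{d}{=}
\big(Z+\xi_1\one+\xi_2s,\ Z'+\xi_3\one+\xi_4s\big).
\]
To see this, note from \eqref{eq:cov} that on either side each of the two vectors has covariance $I+(\one\one^\top+ss^\top)/N$, and their cross-covariance is $q\operatorname{diag}(s)$.

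With probability at least $1/2$ we have $|\zeta|\le N^{-1/2}$.
If in addition $h,h'\ge\theta$, then both vectors on the left are at least $\theta-N^{-1/2}\one$.
We bound the probability of the latter event using the right side: condition on $\xi_1,\dots,\xi_4$ and apply \eqref{eq:tangent} at each site, noting that $t(qs_i)=ts_i$.
This yields
\begin{align}
\bbP[h\ge\theta,\ h'\ge\theta]
&\le2\,\bbE\Big[e^{Na(\xi_1+\xi_3-2a+2N^{-1/2})+Nb(\xi_2+\xi_4-2\ell q)}\Big]\prod_i\frac{1+ts_i}4
\notag\\
&=2\,e^{N(b^2-a^2-2b\ell q)+2a\sqrt N}\prod_i\frac{1+ts_i}4 .
\label{eq:decouple}
\end{align}

\smallskip
\emph{Step 3: Complete the square.}
Substituting $\ell=a-\gamma$ in the first bracket below, the coefficients of $N$ in the exponents of \eqref{eq:tilt} and \eqref{eq:decouple} add up to
\[
\Big[\ell(m+\gamma)+\frac{\ell^2}2-a^2\Big]+\Big[\frac{\ell^2q^2}2-2b\ell q+b^2\Big]
=\Big[2\kappa-\frac{(m-a)^2}2\Big]+\Big[\frac{(\ell q-2b)^2}2-b^2\Big].
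\]
Since $\gamma=m/5$, \eqref{eq:ab} gives $\frac35a\le\ell\le\frac45a$, and then $\frac35b\le\ell q\le\frac{16}5b$.
Therefore $(\ell q-2b)^2\le\frac{49}{25}b^2\le2b^2$, and the sum above is at most $2\kappa$.
As $a\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gapped}]
Let $X=\sum_\sigma1_{A_\sigma}$.
Lemma~\ref{lem:single} gives $\bbE X\ge e^{\kappa N-O(\sqrt N)}\ge1$.
For any fixed $t\in(-1,1)$,
\[
\sum_{s\in\Sigma_N}\prod_{i=1}^N\frac{1+ts_i}4=2^{-N},
\]
and all terms are positive.
So the products in Lemma~\ref{lem:pair}, summed over all pairs $(\sigma,\tau)$ with a given overlap $q$, total at most $1$.
There are fewer than $N$ possible overlaps in $(-1,1)$, and the pairs $\tau=\pm\sigma$ contribute $2\bbE X$ to $\bbE X^2$.
Hence
\[
\bbE X^2\le2\bbE X+2Ne^{2\kappa N+2\sqrt N}\le e^{O(\sqrt N)}(\bbE X)^2 .
\]
By Cauchy--Schwarz, $\bbP[X>0]\ge(\bbE X)^2/\bbE X^2\ge e^{-O(\sqrt N)}$.
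\end{proof}

Next we turn a gap into an energy barrier.
The expansion around a gapped state is that of \cite{Sel25}, with a scalar union bound in place of the submatrix norm estimate from \cite{HS25}.
Fix $\rho\in(0,1/2)$ with $\rho\log(2e/\rho)\le\gamma^2/32$, and let $k=\lfloor\rho N\rfloor$ and $c=\gamma\rho/4$.
With $d$ the Hamming distance, define
\[
\Delta=\max_{\sigma\in\Sigma_N}\ \min_{\tau:\,d(\sigma,\tau)=k}\big(H_N(\sigma)-H_N(\tau)\big).
\]

\begin{lemma}
\label{lem:barrier}
We have $\bbE\Delta\ge3cN$ and $\bbP[\Delta\ge2cN]\ge1-2e^{-c^2N/8}$.
\end{lemma}

\begin{proof}
There are $2^k\binom Nk\le(2eN/k)^k\le e^{\gamma^2N/32}$ vectors $x\in\{0,\pm1\}^N$ with exactly $k$ nonzero entries.
For each of them, $\la x,Jx\ra\sim\cN(0,2k^2/N)$ exceeds $\gamma k/2$ with probability at most $e^{-\gamma^2N/16}$.
Thus $\la x,Jx\ra\le\gamma k/2$ for all such $x$, except with probability $e^{-\gamma^2N/32}$.

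Suppose this holds and $\sigma$ is gapped.
If $d(\sigma,\tau)=k$, then $\tau=\sigma-2x$ for one of these vectors $x$, and
\[
H_N(\sigma)-H_N(\tau)
=2\sqrt2\,\Big(\sum_{i:\,\tau_i\ne\sigma_i}h_i(\sigma)-\la x,Jx\ra\Big)
\ge\sqrt2\,\gamma k\ge4cN .
\]
By Proposition~\ref{prop:gapped}, we conclude that $\bbP[\Delta\ge4cN]\ge e^{-O(\sqrt N)}-e^{-\gamma^2N/32}\ge e^{-O(\sqrt N)}$.

Each $H_N(\sigma)$ is a $\sqrt N$-Lipschitz function of $G\in\bbR^{N^2}$, so $\Delta$ is $2\sqrt N$-Lipschitz.
By (ii),
\[
\bbP\big[|\Delta-\bbE\Delta|\ge cN\big]\le2e^{-c^2N/8}.
\]
The right side is smaller than $\bbP[\Delta\ge4cN]$, which forces $\bbE\Delta\ge3cN$.
The same inequality then gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\Delta\ge2cN$, and let $\sigma^*$ attain the maximum defining $\Delta$.
Let $B$ and $S$ be the Hamming ball and sphere of radius $k$ about $\sigma^*$.
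The sets $B$ and $-B$ are disjoint because $k<N/2$, and have equal mass because $H_N(-\sigma)=H_N(\sigma)$.
So $\mu_\beta(B)\le1/2$.
The dynamics can leave $B$ only from $S$, so (iii) gives, for every $\beta>0$,
\[
\tmix(\beta)\ge\frac{\mu_\beta(\sigma^*)}{4\mu_\beta(S)}\ge2^{-N-2}e^{2c\beta N}.
\]
This is at least $e^{c\beta N}$ when $\beta>\beta_*:=1/c$ and $N\ge5$.
The theorem now follows from Lemma~\ref{lem:barrier}.
\end{proof}

\begin{remark}
It is noted in \cite{Sel25} that slow mixing persists for IID couplings with bounded fourth moment.
Since our last step involves only $\Delta$, it suffices that the entries of $G$ be independent with mean $0$, variance $1$ and uniformly bounded third absolute moments.
Indeed, replacing the maximum and minimum in $\Delta$ by their log-sum-exp versions with parameter $\lambda$ changes $\Delta$ by $O(N/\lambda)$, and the smoothed function has third derivative $O(\lambda^2N^{-3/2})$ in each entry.
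Exchanging the $N^2$ entries for Gaussians one at a time, as in \cite{Cha05}, therefore changes $\bbE\Delta$ by $O(N/\lambda+\lambda^2\sqrt N)$, which is $O(N^{5/6})$ for $\lambda=N^{1/6}$.
Moreover $\Delta$ is $2N^{-1/2}$-Lipschitz in each entry, so $\Var\Delta\le4N$ by the Efron--Stein inequality \cite[Theorem 3.1]{BLM13}.
Hence $\Delta\ge2cN$, and with it the mixing time bound, holds with probability $1-O(1/N)$.
\end{remark}

\end{document}
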